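\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cM}{\mathcal M}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\nest}{\operatorname{nest}}
\newcommand{\br}[2]{(#1\,|\,#2)}

\begin{document}
\title{Noncrossing involutions and positivity in the Temperley--Lieb loop model}
\author{Claude}
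\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The level one polynomial solution of the quantum Knizhnik--Zamolodchikov equation has one component for each noncrossing fixed-point-free involution $\pi$. Its homogeneous limit $\psi_\pi(\tau)$ is a polynomial in the loop weight $\tau$, and $\psi_\pi(1)$ counts fully packed loop configurations. We prove the conjecture that $\psi_\pi(\tau)$ has nonnegative coefficients. We also prove the conjecture of Fonseca and Nadeau that the coefficients remain nonnegative when $\pi$ is surrounded by $t$ nested arcs and $t$ is treated as a second variable. The proof expresses each component as a constant term involving a double Schubert polynomial, and evaluates this by a tree of transition equations with nonnegative weights.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $n$ be a positive integer. A \emph{link pattern} of size $n$ is a fixed-point-free involution of $[2n]=\{1,2,\dots,2n\}$ whose cycles, drawn as arcs above a line, do not cross. Write $\LP_n$ for the set of these. The Temperley--Lieb algebra with loop weight $\tau=-q-q^{-1}$ acts on the span of $\LP_n$. The associated quantum Knizhnik--Zamolodchikov (qKZ) equation has a distinguished polynomial solution $\{\Psi_\pi(z_1,\dots,z_{2n})\}_{\pi\in\LP_n}$, studied by Pasquier \cite{Pas} and by Di Francesco and Zinn-Justin \cite{DZ1}. Section~\ref{qkz-sect} recalls its definition. Set
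\[
\psi_\pi(\tau)=(q-q^{-1})^{-n(n-1)}\,\Psi_\pi(1,1,\dots,1).
\]
For $n=3$ these five quantities are $1$, $2\tau$, $\tau^2$, $\tau^2$, and $\tau+\tau^3$.

Two values of $\psi_\pi$ are well understood. The numbers $\psi_\pi(1)$ give the stationary distribution of the dense $O(1)$ loop model, up to normalization. By Cantini and Sportiello's proof \cite{CS} of the Razumov--Stroganov conjecture, $\psi_\pi(1)$ is also the number $A_\pi$ of fully packed loop configurations on the $n\times n$ grid with link pattern $\pi$. The numbers $\psi_\pi(2)$ are degrees of orbital varieties of square-zero matrices \cite{DZ1}.

Computations of Di Francesco \cite{DF} and of Kasatani and Pasquier \cite{KP} led to the conjecture that every $\psi_\pi(\tau)$ is a polynomial with nonnegative integer coefficients; see also \cite{ZJ}. Di Francesco and Zinn-Justin proved that $\psi_\pi(\tau)\in\ZZ[\tau]$, and identified $\sum_\pi\psi_\pi(\tau)$ with a weighted count of totally symmetric self-complementary plane partitions \cite{DZ2}. Their method reaches an individual component by inverting a triangular matrix of products of Chebyshev polynomials, which introduces signs. To our knowledge, positivity was previously known only for special families of link patterns. The following is proved at the end of Section~\ref{pos-sect}.

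\begin{theorem}\label{thm1}
If $\pi\in\LP_n$ then $\psi_\pi(\tau)\in\NN[\tau]$.
\end{theorem}

Let $(\pi)_t\in\LP_{n+t}$ be obtained by surrounding $\pi$ with $t$ nested arcs. Define $A_\pi(t)=A_{(\pi)_t}$ and $\psi_\pi(\tau,t)=\psi_{(\pi)_t}(\tau)$. Both are polynomials in $t$ \cite{CKLN,FZ2}. Their degree is the size of a partition $\lambda(\pi)$, whose $i$th part is the number of arcs that begin after the $i$th right endpoint of $\pi$. Fonseca and Nadeau \cite{FN} conjectured that these polynomials have nonnegative coefficients, and proved that the subleading coefficient of $A_\pi(t)$ is positive. We prove their conjecture.

\begin{theorem}\label{thm2}
If $\pi\in\LP_n$ then $|\lambda(\pi)|!\,\psi_\pi(\tau,t)\in\NN[\tau,t]$. In particular, all coefficients of $A_\pi(t)$ are nonnegative.
\end{theorem}

Part of our proof resembles work of Hamaker, Marberg, and Pawlowski \cite{HMP}. They prove that the Stanley symmetric functions of fixed-point-free involutions are Schur $P$-positive by adapting the tree of Lascoux and Sch\"utzenberger \cite{LS}. One isolates a specialization of Monk's rule that has no minus signs, and iterates it until only visibly positive terms remain.

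The first step in our proof is to bring Schubert polynomials into the loop model. Write $\theta_i$ for the $i$th isobaric divided difference operator in the variables $x_1,x_2,\dots$. For $\lambda=\lambda(\pi)$ let
\begin{equation}\label{F-eq}
\Theta_\pi=\prod_{i=1}^n\bigl(\theta_{n-\lambda_i-1}\cdots\theta_{i+1}\theta_i\bigr)
\qquad\text{and}\qquad
F_\pi(x;y)=\Theta_\pi\prod_{i=1}^n\prod_{j=1}^{\lambda_i}(x_i+y_j).
\end{equation}
The factors of $\Theta_\pi$ are written from left to right as $i$ increases, and the $i$th factor is the identity when $\lambda_i=n-i$. The following is proved in Section~\ref{ct-sect}. Here $\CT$ denotes the constant term in $u_1,\dots,u_n$.

\begin{theorem}\label{thm3}
If $\pi\in\LP_n$ and $t\in\NN$ then
\[
\psi_\pi(\tau,t)=\CT\Bigl[F_\pi\bigl(\tau+u_1,\dots,\tau+u_n;u_n^{-1},\dots,u_1^{-1}\bigr)\prod_{i=1}^n\bigl(1+\tfrac{\tau}{u_i}\bigr)^t\prod_{i<j}\bigl(1-\tfrac{u_i}{u_j}\bigr)\Bigr].
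\]
\end{theorem}

When no arcs of $\pi$ are nested and $t=0$, this is a formula from \cite{DZ2}. The general case rests on a residue formula for each polynomial $\Psi_\pi$, given as Theorem~\ref{res-thm}. Its integrand is suggested by the relation between $\Psi_\pi$ and the $K$-theory of conormal and orbital varieties studied by Knutson and Zinn-Justin \cite{KZ}, but our proof uses no geometry.

The second step is to move all dependence on $\tau$ and $t$ into one differential operator, which acts on Schubert polynomials by a transition formula with weights in $\NN[t]$. Iterating this formula produces a tree, and Theorem~\ref{tree-thm} writes $\psi_\pi(\tau,t)$ as a nonnegative sum over its leaves. The result resembles Macdonald's reduced word identity and its extension by Fomin and Kirillov \cite{FK}. The same argument shows that $\psi_\pi(\tau,t)$ is a specialization of a Schur positive symmetric function (Corollary~\ref{schur-cor}).

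Our sum over leaves has factorials in its denominators, and it does not supply a statistic on fully packed loop configurations with generating function $\psi_\pi(\tau)$. Finding such a statistic remains an open problem.

\section{Preliminaries}

Let $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,2,\dots,n\}$. Write $S_\infty$ for the group of finitely supported permutations of the positive integers, $s_i=(i,i+1)$ for its simple transpositions, and $\ell$ for its length function. We write $w\lessdot w(i,j)$ if $i<j$ and $\ell(w(i,j))=\ell(w)+1$. This holds precisely when $w(i)<w(j)$ and no $i<k<j$ has $w(i)<w(k)<w(j)$.

\subsection{Divided difference operators}

Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$ and $\theta_if=\partial_i(x_if)$. We use the same operators in other sets of variables. If $f$ is symmetric in $x_2,\dots,x_m$ then it is standard that
\begin{equation}\label{chain-eq}
\theta_{m-1}\cdots\theta_2\theta_1f=\sum_{k=1}^m\frac{f(x_k,x_1,\dots,\widehat{x_k},\dots,x_m,x_{m+1},\dots)}{\prod_{l\in[m]\setminus\{k\}}(1-x_l/x_k)}.
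\end{equation}

\begin{lemma}\label{theta-lem}
Suppose $h_1\le\dots\le h_n=n$ are integers with $h_i\ge i$. Then
\[
\prod_{i=1}^n(\theta_{h_i-1}\cdots\theta_i)\,f=\sum_\rho\frac{f(x_{\rho(1)},\dots,x_{\rho(n)})}{\prod_{i=1}^n\prod_{k\in[h_i]\setminus\rho([i])}(1-x_k/x_{\rho(i)})},
\]
where the sum is over all $\rho\in S_n$ with $\rho(i)\le h_i$ for every $i$.
\end{lemma}

\begin{proof}
By induction, the factors with $i\geq2$ send $f$ to the analogous sum over permutations of $\{2,\dots,n\}$. That sum is symmetric in $x_2,\dots,x_{h_2}$, hence in $x_2,\dots,x_{h_1}$. Now apply \eqref{chain-eq} with $m=h_1$.
\end{proof}

\subsection{Schubert polynomials and key polynomials}

Our reference for the \emph{Schubert polynomials} $\fS_w$ is \cite{Mac1}. The polynomial $\fS_w$ is homogeneous of degree $\ell(w)$, and $\partial_i\fS_w$ is $\fS_{ws_i}$ if $w(i)>w(i+1)$ and is zero otherwise. Monk's rule is equivalent to the \emph{transition equation}
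\begin{equation}\label{monk-eq}
x_r\fS_w=\sum_{\substack{j>r\\ w\lessdot w(r,j)}}\fS_{w(r,j)}-\sum_{\substack{i<r\\ w\lessdot w(i,r)}}\fS_{w(i,r)}.
\end{equation}
Let $W_n\supset S_n$ be the set of $w\in S_\infty$ with $w(n+1)<w(n+2)<\cdots$. The polynomials $\fS_w$ for $w\in W_n$ are a basis of $\ZZ[x_1,\dots,x_n]$. If $\lambda$ is a partition with $\lambda_i\le n-i$, and $w_\lambda\in S_n$ is the dominant permutation with code $\lambda$, then the Cauchy formula for double Schubert polynomials gives
\begin{equation}\label{cauchy-eq}
\prod_{i=1}^n\prod_{j=1}^{\lambda_i}(x_i+y_j)=\sum_{\substack{w_\lambda=v^{-1}v'\\ \ell(v)+\ell(v')=|\lambda|}}\fS_{v'}(x)\fS_v(y).
\end{equation}

The \emph{key polynomials} $\kappa_\alpha$, for $\alpha\in\NN^n$, are determined by two rules. One has $\kappa_\alpha=x^\alpha$ if $\alpha$ is weakly decreasing, and $\theta_i\kappa_\alpha=\kappa_{\alpha s_i}$ if $\alpha_i>\alpha_{i+1}$. If $\alpha_i\le\alpha_{i+1}$ then $\theta_i\kappa_\alpha=\kappa_\alpha$. For polynomials $f,g$ in $n$ variables let
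\begin{equation}\label{pair-eq}
\langle f,g\rangle=\CT\Bigl[f(u_1,\dots,u_n)\,g(u_n^{-1},\dots,u_1^{-1})\prod_{i<j}(1-u_i/u_j)\Bigr].
\end{equation}
Homogeneous polynomials of different degrees are orthogonal under this form.

\begin{theorem}[See \cite{FL,LS2,RS}]\label{key-thm}
The following properties hold:
\begin{enumerate}
\item[(a)] Each $\fS_w$ with $w\in W_n$ is a sum of key polynomials $\kappa_\alpha$ with $\alpha\in\NN^n$.\item[(b)] If $\alpha,\beta\in\NN^n$ then $\langle\kappa_\alpha,\kappa_\beta\rangle\in\{0,1\}$.
\end{enumerate}
\end{theorem}

Part (a) is due to Lascoux and Sch\"utzenberger, and is proved with an explicit tableau rule in \cite{RS}. For part (b), Fu and Lascoux \cite{FL} show that the basis dual to $\{\kappa_\beta\}$ consists of the Demazure atoms indexed by the reversals of $\beta$, while $\kappa_\alpha$ is the sum of the atoms below $\alpha$ in Bruhat order. So $\langle\kappa_\alpha,\kappa_\beta\rangle=1$ exactly when the reversal of $\beta$ is a rearrangement of $\alpha$ that lies weakly below $\alpha$. In this order the weakly decreasing rearrangement is minimal.

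\subsection{Supersymmetric polynomials}\label{super-sect}

A polynomial in $x_1,\dots,x_m,y_1,\dots,y_n$ over a field of characteristic zero is \emph{supersymmetric} if it is symmetric in each set of variables and becomes independent of $r$ on setting $x_1=y_1=r$. For a symmetric function $G$, let $G(x/y)$ be its image under $p_k\mapsto p_k(x)-p_k(y)$. The polynomials $s_\nu(x/y)$ with $\nu_{m+1}\le n$ are a basis for the supersymmetric polynomials; see \cite{Stem} and \cite[\S I.3, Ex.~23]{Mac2}. The degree of $s_\nu(x/y)$ is at most $\nu_1$ in each $x_i$ and at most $\nu^T_1$ in each $y_j$.

\begin{lemma}\label{box-lem}
Suppose $m=n$. A supersymmetric polynomial of degree less than $n$ in each variable is a linear combination of the $s_\nu(x/y)$ with $\nu_1<n$ and $\nu_1^T<n$.
\end{lemma}

\begin{proof}
Write the polynomial as $\sum c_\nu s_\nu(x/y)$ in the basis above, and let $k$ be the largest value of $\nu_1$ with $c_\nu\neq0$. The coefficient of $x_1^k$ is $\sum_{\nu_1=k}c_\nu s_{(\nu_2,\nu_3,\dots)}(x_2,\dots,x_n/y)$. This is a nontrivial combination of basis elements, so $k<n$. Interchanging the roles of $x$ and $y$ gives the other bound.
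\end{proof}

\subsection{Link patterns and the qKZ equation}\label{qkz-sect}

Fix $\pi\in\LP_n$. Let $a_1<\dots<a_n$ be the left endpoints and $b_1<\dots<b_n$ the right endpoints of its arcs. Either set determines $\pi$. Let $d_i$ be the number of arcs that surround the arc ending at $b_i$, and let $d'_j$ be the number that surround the arc beginning at $a_j$. Define
\[
D(\pi)=\{(i,j)\in[n]\times[n]:b_i<a_j\}\qquad\text{and}\qquad h_i=i+d_i .
\]
Then $(i,j)\in D(\pi)$ if and only if $j>h_i$, so $\lambda(\pi)_i=n-h_i$. Column $j$ of $D(\pi)$ has $j-1-d'_j$ elements. Writing $\nest(\pi)$ for the number of nested pairs of arcs, we have
\begin{equation}\label{stat-eq}
b_i=2i+d_i,\qquad a_j=2j-1-d'_j,\qquad\sum_id_i=\sum_jd'_j=\nest(\pi)=\tbinom n2-|\lambda(\pi)|.
\end{equation}

We take $q$ to be a transcendental complex number, and abbreviate
\[
\tau=-q-q^{-1},\qquad\delta=q-q^{-1},\qquad\br xy=qx-q^{-1}y.
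\]
Let $e_i\sigma$ be the link pattern formed from $\sigma$ by joining $i$ to $i+1$ and $\sigma(i)$ to $\sigma(i+1)$. The components of the level one qKZ solution are homogeneous of degree $n(n-1)$. They are determined by the value $\prod_{i<j\le n}\br{z_i}{z_j}\prod_{n<i<j}\br{z_i}{z_j}$ at the fully nested pattern, together with the exchange relations
\[
\br{z_i}{z_{i+1}}\,\partial_i\Psi_\pi=\sum_{\sigma\ne\pi,\ e_i\sigma=\pi}\Psi_\sigma\qquad\text{whenever }\pi(i)=i+1.
\]
A polynomial in $z_1,\dots,z_{2n}$ satisfies the \emph{wheel condition} if it vanishes whenever $z_k=q^2z_j=q^4z_i$ for some $i<j<k$. For $\sigma\in\LP_n$ let $q^\sigma$ be the point with $z_p=q^{-1}$ at the left endpoints of $\sigma$ and $z_p=q$ at the right endpoints. We use only the following facts about $\Psi_\pi$.

\begin{theorem}[See \cite{DZ2,FZ1,Pas,ZJ}]\label{wheel-thm}
The polynomials $\Psi_\pi$ for $\pi\in\LP_n$ are a basis for the homogeneous polynomials of degree $n(n-1)$ that satisfy the wheel condition. Moreover, $\Psi_\pi(q^\pi)=\tau^{|\lambda(\pi)|}\delta^{n(n-1)}$ and $\Psi_\pi(q^\sigma)=0$ for $\sigma\ne\pi$.
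\end{theorem}

\section{Transition formulas}\label{trans-sect}

In this section Schubert polynomials are written in the variables $y_1,y_2,\dots$. Define
\begin{equation}\label{M-eq}
L=\sum_{j\ge1}y_j^2\frac{\partial}{\partial y_j}\qquad\text{and}\qquad\cM_t=L+\sum_{j=1}^n(t+n+1-j)\,y_j.
\end{equation}
For a covering relation $w\lessdot w(i,j)$ let
\[
\mu(w;i,j)=\#\{i<k<j:w(k)<w(i)\}-\#\{i<k<j:w(k)>w(j)\}.
\]
The next lemma is a form of Gaetz and Gao's formula \cite{GG} for the raising operator in the $\mathfrak{sl}_2$-action of \cite{HPSW}. We derive it from \eqref{monk-eq}.

\begin{lemma}\label{L-lem}
If $w\in S_\infty$ then $L\fS_w=\sum_{w\lessdot w(i,j)}\mu(w;i,j)\fS_{w(i,j)}$.
\end{lemma}

\begin{proof}
The sum is finite since $\mu(w;i,i+1)=0$. Neither side has a constant term, so it suffices to compare the two sides after applying each $\partial_r$. We induct on $\ell(w)$, using the identity
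\[
\partial_rL=(L+y_r+y_{r+1})\,\partial_r.
\]
If $w(r)<w(r+1)$ then the left side becomes zero. So does the right side, because by the lifting property of Bruhat order the only cover of $w$ with a descent at $r$ is $ws_r$.

Assume $w(r)>w(r+1)$ and let $v=ws_r$. By induction and \eqref{monk-eq}, the left side becomes
\[
\sum_{v\lessdot v(i,j)}\bigl(\mu(v;i,j)+\epsilon_i-\epsilon_j\bigr)\fS_{v(i,j)},
\]
where $\epsilon_k=1$ for $k\in\{r,r+1\}$ and $\epsilon_k=0$ otherwise. The term with $(i,j)=(r,r+1)$ is zero. By the lifting property, multiplication by $s_r$ matches the other covers of $v$ with the covers of $w$ that have a descent at $r$. It therefore remains to check that
\[
\mu(w;s_r(i),s_r(j))=\mu(v;i,j)+\epsilon_i-\epsilon_j.
\]
This is clear when $\epsilon_i=\epsilon_j=0$. Otherwise, consider the values in the positions strictly between the two that are transposed. In passing from $v$ to $w$, this set changes by one value:
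\begin{itemize}
\item If $i=r$ then it loses $v(r+1)$, which exceeds $v(j)$, so $\mu$ increases by one.
\item If $i=r+1$ then it gains $v(r)$, which is less than $v(i)$, so $\mu$ increases by one.
\item If $j=r$ then it gains $v(r+1)$, which exceeds $v(j)$, so $\mu$ decreases by one.
\item If $j=r+1$ then it loses $v(r)$, which is less than $v(i)$, so $\mu$ decreases by one.\qedhere
\end{itemize}
\end{proof}

Both Lemma~\ref{L-lem} and \eqref{monk-eq} have negative terms, but these disappear in the combination $\cM_t$. For $w\in W_n$ and $w\lessdot w(i,j)$ with $i\le n$, define
\begin{equation}\label{wt-eq}
\wt(w;i,j)=1+2\,\#\{i<k<j:k\le n,\ w(k)<w(i)\}+\begin{cases}0&\text{if }j\le n\\ t+j-n-1&\text{if }j>n.\end{cases}
\end{equation}

\begin{theorem}\label{trans-thm}
If $w\in W_n$ then
\[
\cM_t\fS_w=\sum_{w\lessdot w(i,j),\ i\le n}\wt(w;i,j)\,\fS_{w(i,j)}.
\]
Each $w(i,j)$ in this finite sum belongs to $W_n$, and each weight belongs to $\NN[t]$.
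\end{theorem}

\begin{proof}
Let $c_k=t+n+1-k$ for $k\le n$ and $c_k=0$ for $k>n$. By Lemma~\ref{L-lem} and \eqref{monk-eq}, the coefficient of a cover $w(i,j)$ is $\mu(w;i,j)+c_i-c_j$. If $i>n$ then $j=i+1$ and this is zero.

Assume $i\le n$ and let $m$ be the cardinality appearing in \eqref{wt-eq}. If $j\le n$ then $\mu(w;i,j)=2m-(j-i-1)$ and $c_i-c_j=j-i$. If $j>n$ then each $n<k<j$ has $w(k)<w(j)$, and hence $w(k)<w(i)$. This shows that $w(i,j)\in W_n$ and that $\mu(w;i,j)=2m-(n-i)+(j-n-1)$, while $c_i-c_j=t+n+1-i$. In both cases the total is \eqref{wt-eq}.
\end{proof}

\begin{definition}\label{tree-def}
For $v\in W_n$ and $k\in\NN$, the \emph{transition tree} $\fT_n(v,k)$ has root $v$ and depth $k$. A vertex $w$ of depth less than $k$ has one child $w(i,j)$ for each cover with $i\le n$, joined to it by an edge of weight $\wt(w;i,j)$. The \emph{weight} $\wt(w)$ of a leaf is the product of the edge weights between it and the root.
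\end{definition}

Different vertices may carry the same permutation. Theorem~\ref{trans-thm} shows that
\begin{equation}\label{tree-eq}
\cM_t^k\fS_v=\sum_{\text{leaves }w\text{ of }\fT_n(v,k)}\wt(w)\,\fS_w.
\end{equation}
The operator $\cM_t$ is relevant to Theorem~\ref{thm3} for the following reason.

\begin{lemma}\label{adj-lem}
If $f$ and $g$ are polynomials in $n$ variables and $t\in\NN$, then
\[
\Bigl\langle f(x_1+\tau,\dots,x_n+\tau),\ g\prod_{j=1}^n(1+\tau y_j)^t\Bigr\rangle=\sum_{k\ge0}\frac{\tau^k}{k!}\bigl\langle f,\cM_t^kg\bigr\rangle.
\]
\end{lemma}

\begin{proof}
Let $\nabla=\sum_i\partial/\partial x_i$ and $\Delta(u)=\prod_{i<j}(u_j-u_i)$. The value $\langle f,g\rangle$ is the coefficient of $(u_1\cdots u_n)^{-1}$ in $f(u)\,g(u_n^{-1},\dots,u_1^{-1})\,\Delta(u)\prod_iu_i^{-i}$. Since $\nabla\Delta=0$, integration by parts gives $\langle\nabla f,g\rangle=\langle f,\cM_0g\rangle$. By Taylor's formula, the left side of the lemma is therefore $\langle f,e^{\tau\cM_0}(g\prod_j(1+\tau y_j)^t)\rangle$.

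Treating $\tau$ as a formal variable, we have
\[
e^{\tau\cM_t}g=g\Bigl(\frac{y_1}{1-\tau y_1},\dots,\frac{y_n}{1-\tau y_n}\Bigr)\prod_{j=1}^n(1-\tau y_j)^{-(t+n+1-j)},
\]
because the right side defines a one-parameter group of operators with derivative $\cM_t$ at $\tau=0$. The substitution $y\mapsto y/(1-\tau y)$ sends $1+\tau y$ to $(1-\tau y)^{-1}$. Hence $e^{\tau\cM_0}(g\prod_j(1+\tau y_j)^t)=e^{\tau\cM_t}g$.
\end{proof}

\section{Residue formulas}\label{res-sect}

In this section we express each $\Psi_\pi$ as a contour integral. Fix $\pi\in\LP_n$ and define
\[
I_\pi(\omega;\zeta)=\frac{\prod_{(i,j)\in D(\pi)}(\zeta_j-\omega_i)\br{\omega_i}{\zeta_j}}{\prod_{i=1}^n\prod_{p\ge b_i}\br{\omega_i}{z_p}\cdot\prod_{j=1}^n\prod_{p\le a_j}(\zeta_j-z_p)},
\]
where $p$ ranges over $[2n]$. Assume each $z_p$ is close to $1$. All contours below are circles about $1$ that enclose the points $z_p$ but not the points $q^{-2}z_p$.

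\begin{theorem}\label{res-thm}
It holds that
\[
\Psi_\pi=q^{-\nest(\pi)}\prod_{p<p'}\br{z_p}{z_{p'}}\oint\cdots\oint\sum_{\rho\in S_n}\sgn(\rho)\,I_\pi(\zeta_{\rho(1)},\dots,\zeta_{\rho(n)};\zeta_1,\dots,\zeta_n)\prod_{j=1}^n\frac{d\zeta_j}{2\pi\mathrm i}.
\]
\end{theorem}

Write $N_\pi$ for the right side. We compare it with Theorem~\ref{wheel-thm}, following the treatment of the integrals in \cite{DZ2}. The residues occur at $\zeta_j=z_{k_j}$ with $k_j\le a_j$. Those with two equal indices $k_j$ cancel in the sum over $\rho$. The summand of $\rho$ is zero if some $(i,\rho(i))$ lies in $D(\pi)$. Thus, when the $z_p$ are distinct, we have $N_\pi=\sum_{k,\rho}T_{k,\rho}$ for
\begin{equation}\label{T-eq}
T_{k,\rho}=\frac{\sgn(\rho)}{q^{\nest(\pi)}}\cdot\frac{\prod_{p<p'}\br{z_p}{z_{p'}}}{\prod_i\prod_{p\ge b_i}\br{z_{l_i}}{z_p}}\cdot\frac{\prod_{(i,j)\in D(\pi)}(z_{k_j}-z_{l_i})\br{z_{l_i}}{z_{k_j}}}{\prod_j\prod_{p\le a_j,\,p\ne k_j}(z_{k_j}-z_p)}.
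\end{equation}
Here $l_i=k_{\rho(i)}$, the indices $k_j\le a_j$ are distinct, and $\rho$ satisfies $a_{\rho(i)}<b_i$ for all $i$. The $l_i$ are distinct and $l_i<b_i$, so the middle fraction in \eqref{T-eq} is a polynomial. It retains the factor $\br{z_p}{z_{p'}}$ unless $p=l_i$ and $p'\ge b_i$ for some $i$.

\begin{lemma}\label{N-lem1}
The function $N_\pi$ is a homogeneous polynomial of degree $n(n-1)$ that satisfies the wheel condition.
\end{lemma}

\begin{proof}
By \eqref{T-eq}, $N_\pi$ is a rational function whose only possible poles are on the hyperplanes $z_p=z_{p'}$. These all pass through $(1,\dots,1)$, where the integral is holomorphic, so $N_\pi$ is a polynomial. By \eqref{stat-eq}, each $T_{k,\rho}$ has degree
\[
n(2n-1)+2|\lambda(\pi)|-\sum_i(2n+1-b_i)-\sum_j(a_j-1)=2|\lambda(\pi)|+2\nest(\pi)=n(n-1).
\]
Take a generic point with $z_{p''}=q^2z_{p'}=q^4z_p$, where $p<p'<p''$. The middle fraction in \eqref{T-eq} vanishes there unless it omits both $\br{z_p}{z_{p'}}$ and $\br{z_{p'}}{z_{p''}}$. If it omits both, then $p=l_i$ and $p'=k_j$ for some $i,j$ with $b_i\le p'\le a_j$. But then $(i,j)\in D(\pi)$, so the last fraction has the factor $\br{z_p}{z_{p'}}=0$.
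\end{proof}

\begin{lemma}\label{N-lem2}
One has $N_\pi(q^\pi)=\tau^{|\lambda(\pi)|}\delta^{n(n-1)}$ and $N_\pi(q^\sigma)=0$ for $\sigma\in\LP_n\setminus\{\pi\}$.
\end{lemma}

\begin{proof}
Give each arc $(p,p')$ of $\sigma$ its own generic parameter $x$, and set $z_p=q^{-1}x$ and $z_{p'}=qx$. Suppose $T_{k,\rho}\ne0$ at this point. Then each such arc has $p=l_i\le a_{\rho(i)}<b_i\le p'$ for some $i$. Let $\pi'$ be the matching with arcs $(a_{\rho(i)},b_i)$. We obtain a bijection from the arcs of $\sigma$ to those of $\pi'$ that sends each arc to one that it weakly surrounds.

If $(p,p')$ is an arc of $\sigma$, then the interval $[p,p']$ is a union of arcs of $\sigma$. It contains at least as many arcs of $\pi'$, so it is also a union of arcs of $\pi'$. By induction on $p'-p$, it follows that $(p,p')$ is an arc of $\pi'$. Hence $\pi'=\sigma$ and our bijection is the identity. As $\pi'$ and $\pi$ have the same left endpoints, we get $\sigma=\pi$. This proves the second assertion.

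When $\sigma=\pi$, the only surviving term has $k_j=a_j$ and $l_i=\pi(b_i)$, and then $\sgn(\rho)=(-1)^{\nest(\pi)}$. This term is a product over pairs of arcs. Label the endpoints of such a pair by $1,2,3,4$ from left to right. If the arcs are disjoint then $(z_1,z_2,z_3,z_4)=(q^{-1}x,qx,q^{-1}y,qy)$ and the pair contributes
\[
\frac{\br{z_1}{z_3}\br{z_2}{z_3}\br{z_2}{z_4}}{z_3-z_2}=-(q^2x-q^{-2}y)\br xy.
\]
If they are nested then $(z_1,z_2,z_3,z_4)=(q^{-1}x,q^{-1}y,qy,qx)$ and the pair contributes
\[
-q^{-1}\frac{\br{z_1}{z_2}\br{z_1}{z_3}\br{z_3}{z_4}}{z_2-z_1}=\br xy\br yx.
\]
At $x=y=1$ these equal $\tau\delta^2$ and $\delta^2$. There are $|\lambda(\pi)|$ disjoint pairs, so the first assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res-thm}]
By Lemma~\ref{N-lem1} and Theorem~\ref{wheel-thm}, $N_\pi$ is a linear combination of the $\Psi_\sigma$. Lemma~\ref{N-lem2} shows that this combination is $\Psi_\pi$.
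\end{proof}

\section{Constant term formulas}\label{ct-sect}

We now set every $z_p=1$. The resulting formula involves $q$ and not just $\tau$, and the main task of this section is to remove that dependence. For a polynomial $H$ in $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$ let
\begin{equation}\label{Tr-eq}
\Tr_n(H)=\CT\sum_{\rho\in S_n}\sgn(\rho)\,H(\tau+u_{\rho(1)},\dots,\tau+u_{\rho(n)};u_1^{-1},\dots,u_n^{-1}).
\end{equation}
Equivalently, $\Tr_n$ sends $\prod_i(\xi_i-\tau)^{\alpha_i}\prod_j\eta_j^{\beta_j}$ to the determinant of the $n\times n$ matrix whose $(i,j)$ entry is $1$ if $\alpha_i=\beta_j$ and $0$ otherwise. In particular, $\Tr_n$ is alternating in each set of variables. For a parameter $s$ define
\begin{equation}\label{H-eq}
H_\pi^s=\prod_{(i,j)\in D(\pi)}(\xi_i+\eta_j)\bigl(1-(\xi_i-\tau)\eta_j\bigr)\prod_{i=1}^n(s-\xi_i)^{d_i}\prod_{j=1}^n(s+\eta_j)^{d'_j}.
\end{equation}

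\begin{lemma}\label{hom-lem}
It holds that $\psi_\pi(\tau)=\Tr_n(H_\pi^{-q})$.
\end{lemma}

\begin{proof}
In Theorem~\ref{res-thm}, set $z_p=1$ and substitute $\zeta_j=(1-q^{-1}u_j)/(1-qu_j)$. If $\zeta,\omega$ correspond to $u,u'$ then
\begin{gather*}
\zeta-1=\frac{\delta u}{1-qu},\qquad\br\omega1=\frac{\delta}{1-qu'},\qquad d\zeta=\frac{\delta\,du}{(1-qu)^2},\\
\zeta-\omega=\frac{\delta(u-u')}{(1-qu)(1-qu')},\qquad\br\omega\zeta=\frac{\delta(1+\tau u+uu')}{(1-qu)(1-qu')}.
\end{gather*}
Write $u'_i=u_{\rho(i)}$. By \eqref{stat-eq}, the summand of $\rho$ acquires the factors $\delta^{n(n-1)}$, $(1-qu'_i)^{d_i+1}$, and $(1-qu_j)^{d'_j-1}$. As $u'$ is a permutation of $u$, the shifts by $\pm1$ in these exponents cancel. So $\psi_\pi(\tau)$ is the constant term of
\[
q^{-\nest(\pi)}\sum_\rho\sgn(\rho)\prod_{(i,j)\in D(\pi)}(u_j-u'_i)(1+\tau u_j+u_ju'_i)\prod_i(1-qu'_i)^{d_i}\prod_j(1-qu_j)^{d'_j}u_j^{1-a_j}.
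\]
Since $a_j-1=2(j-1-d'_j)+d'_j$, we may absorb $u_j^{1-a_j}$ by dividing each linear factor involving $u_j$ by $u_j$. Likewise, absorb $q^{-\nest(\pi)}$ by dividing each factor $1-qu'_i$ by $q$. The result is $\Tr_n(H_\pi^{-q})$, because $q^{-1}-u'_i=-q-(\tau+u'_i)$.
\end{proof}

The following is the key technical lemma of this section.

\begin{lemma}\label{s-lem}
The value of $\Tr_n(H_\pi^s)$ does not depend on $s$.
\end{lemma}

\begin{proof}
Replace $\eta$ by $-\eta$ in $H_\pi^s$, antisymmetrize over $S_n\times S_n$, and divide by $\Delta(\xi)\Delta(\eta)$. Call the resulting polynomial $g_\pi$. As $\Tr_n$ is alternating, it suffices to show that $g_\pi$ is independent of $s$. We prove by induction on $n$ the stronger claim that $g_\pi=G(\xi/\eta)$, where $G$ is independent of $s$ and is a linear combination of Schur functions $s_\nu$ with $\nu_1<n$ and $\nu_1^T<n$. If $n=1$ then $g_\pi=1$. If $n>1$ there are two cases.

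First suppose $\pi=(\sigma)_1$, and write $g_\sigma=G(\xi/\eta)$ as in the claim. We have
\begin{equation}\label{enclose-eq}
H^s_\pi=H^s_\sigma(\xi_1,\dots,\xi_{n-1};\eta_2,\dots,\eta_n)\prod_{i<n}(s-\xi_i)\prod_{j>1}(s+\eta_j).
\end{equation}
Up to a sign depending only on $n$, it follows that $g_\pi$ is equal to
\[
\sum_{i,j=1}^nG\bigl(\xi\setminus\xi_i\,/\,\eta\setminus\eta_j\bigr)\prod_{k\ne i}\frac{s-\xi_k}{\xi_i-\xi_k}\prod_{l\ne j}\frac{s-\eta_l}{\eta_j-\eta_l}.
\]
Let $Q(r,r')=G(\xi_1,\dots,\xi_n,r'/\eta_1,\dots,\eta_n,r)$. This polynomial has degree less than $n$ in each of $r$ and $r'$, and $Q(\xi_i,\eta_j)=G(\xi\setminus\xi_i/\eta\setminus\eta_j)$. By Lagrange interpolation, the displayed sum is $Q(s,s)=G(\xi/\eta)$, as needed.

Otherwise $\pi$ is the concatenation of $\pi'\in\LP_{n'}$ and $\pi''\in\LP_{n''}$, where $n',n''\ge1$. Then $g_\pi$ is the sum, over all $n'$-element subsets $I,J\subset[n]$, of the terms
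\[
\frac{g_{\pi'}(\xi_I;\eta_J)\,g_{\pi''}(\xi_{I^c};\eta_{J^c})\prod_{i\in I,\,j\notin J}(\xi_i-\eta_j)(1+(\xi_i-\tau)\eta_j)}{\prod_{i\in I,\,k\notin I}(\xi_k-\xi_i)\prod_{j\in J,\,l\notin J}(\eta_l-\eta_j)}.
\]
By induction, each term is independent of $s$ and has degree at most $n-1$ as a rational function of any one variable. Set $\xi_1=\eta_1=r$. We check that each term stays bounded as $r\to\infty$:
\begin{itemize}
\item If $1\in I$ and $1\notin J$ then the term is zero.
\item If $1\in I\cap J$ then $g_{\pi'}$ is independent of $r$. The numerator has degree at most $2n''$ in $r$ and the denominator has degree $2n''$.
\item If $1\notin I\cup J$ then the same holds with $\pi'$ and $\pi''$ interchanged.
\item If $1\notin I$ and $1\in J$ then the numerator has degree at most $n-2$ in $r$ and the denominator has degree $n$.
\end{itemize}
A bounded polynomial is constant, so $g_\pi$ is supersymmetric. The claim now follows from Lemma~\ref{box-lem}.
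\end{proof}

\begin{lemma}\label{t-lem}
If $t\in\NN$ then $\psi_\pi(\tau,t)=\Tr_n\bigl(H_\pi^0\prod_j(1+\tau\eta_j)^t\bigr)$.
\end{lemma}

\begin{proof}
The case $t=0$ holds by Lemmas~\ref{hom-lem} and \ref{s-lem}. By induction on $t$, it is enough to show for $\sigma\in\LP_{n-1}$ that
\[
\Tr_n\Bigl(H^0_{(\sigma)_1}\prod_{j=1}^n(1+\tau\eta_j)^t\Bigr)=\Tr_{n-1}\Bigl(H^0_\sigma\prod_{j=1}^{n-1}(1+\tau\eta_j)^{t+1}\Bigr).
\]
By \eqref{enclose-eq}, the argument on the left does not involve $\xi_n$ and is divisible by $\eta_2\cdots\eta_n$. In the determinants defining $\Tr_n$, the last row therefore has a nonzero entry only when $\beta_1=0$, and then only in the first column. Expanding along this row gives a sign $(-1)^{n-1}$, which cancels the sign in $\prod_{i<n}(-\xi_i)$. The left side thus equals $\Tr_{n-1}(H_\sigma^0\prod_j\xi_j\eta_j(1+\tau\eta_j)^t)$. Finally, the substitution in \eqref{Tr-eq} sends $\prod_j\xi_j\eta_j$ and $\prod_j(1+\tau\eta_j)$ to the same Laurent polynomial.
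\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $x_i=\tau+u_i$. The summand of $\rho$ in \eqref{Tr-eq} for $H_\pi^0$ is
\[
\prod_{(i,j)\in D(\pi)}(x_{\rho(i)}+u_j^{-1})\cdot\prod_ju_j^{1-j}\cdot\prod_i(-x_{\rho(i)})^{d_i}\cdot\sgn(\rho)\prod_i\prod_{j>h_i}(u_j-u_{\rho(i)}).
\]
This is zero unless $\rho(i)\le h_i$ for all $i$. In that case each set $[h_i]\setminus\rho([i])$ has $d_i$ elements, and
\[
\sgn(\rho)\prod_i\prod_{j>h_i}(u_j-u_{\rho(i)})=\frac{\Delta(u)}{\prod_i\prod_{k\in[h_i]\setminus\rho([i])}(x_k-x_{\rho(i)})}.
\]
Since $\Delta(u)\prod_ju_j^{1-j}=\prod_{i<j}(1-u_i/u_j)$, Lemma~\ref{theta-lem} shows that the sum over $\rho$ is
\[
F_\pi(x_1,\dots,x_n;u_n^{-1},\dots,u_1^{-1})\prod_{i<j}(1-u_i/u_j).
\]
The theorem now follows from Lemma~\ref{t-lem}.
\end{proof}

\begin{example}
Let $\pi=(1,2)(3,8)(4,5)(6,7)$. Then $\lambda(\pi)=(3,1,0,0)$ and $\Theta_\pi=\theta_2\theta_3$, so
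\[
F_\pi=(x_1+y_1)(x_1+y_2)(x_1+y_3)(x_2+x_3+y_1).
\]
Theorem~\ref{thm3} gives $\psi_\pi(\tau)=2\tau^4+\tau^2$, in agreement with $A_\pi=3$.
\end{example}

\section{Positivity}\label{pos-sect}

We can now evaluate the constant term in Theorem~\ref{thm3} using the trees of Section~\ref{trans-sect}.

\begin{lemma}\label{leaf-lem}
If $\pi\in\LP_n$ and $v',w\in W_n$ then $\langle\Theta_\pi\fS_{v'},\fS_w\rangle\in\NN$.
\end{lemma}

\begin{proof}
The operator $\Theta_\pi$ sends key polynomials to key polynomials, so this follows from Theorem~\ref{key-thm}.
\end{proof}

\begin{theorem}\label{tree-thm}
Let $\pi\in\LP_n$ and $\lambda=\lambda(\pi)$. Then
\[
\psi_\pi(\tau,t)=\sum_{v,v'}\frac{\tau^k}{k!}\sum_{\text{leaves }w\text{ of }\fT_n(v,k)}\wt(w)\,\bigl\langle\Theta_\pi\fS_{v'},\fS_w\bigr\rangle.
\]
The outer sum is over the factorizations $w_\lambda=v^{-1}v'$ with $\ell(v)+\ell(v')=|\lambda|$ such that $k=\ell(v')-\ell(v)$ is nonnegative.
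\end{theorem}

\begin{proof}
Both sides are polynomials in $t$, so we may assume $t\in\NN$. By \eqref{cauchy-eq} we have $F_\pi=\sum(\Theta_\pi\fS_{v'})(x)\,\fS_v(y)$. Theorem~\ref{thm3} and Lemma~\ref{adj-lem} then give
\[
\psi_\pi(\tau,t)=\sum_{v,v'}\sum_{k\ge0}\frac{\tau^k}{k!}\bigl\langle\Theta_\pi\fS_{v'},\cM_t^k\fS_v\bigr\rangle.
\]
The operator $\Theta_\pi$ preserves degrees and $\cM_t$ raises them by one, so only $k=\ell(v')-\ell(v)$ contributes. It remains to substitute \eqref{tree-eq}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
In Theorem~\ref{tree-thm}, each weight is in $\NN[t]$ by Theorem~\ref{trans-thm}, each pairing is in $\NN$ by Lemma~\ref{leaf-lem}, and $k\le|\lambda(\pi)|$. Hence $|\lambda(\pi)|!\,\psi_\pi(\tau,t)\in\NN[\tau,t]$. The assertion about $A_\pi(t)=\psi_\pi(1,t)$ follows by \cite{CS}. Setting $t=0$ shows that the coefficients of $\psi_\pi(\tau)$ are nonnegative, and they are integers by Theorem~\ref{thm3}.
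\end{proof}

\begin{example}
Let $\pi=(1,2)(3,4)(5,6)$, so that $w_\lambda=321$ and $\Theta_\pi$ is the identity. The relevant values of $v$ are $123$, $213$, and $132$, with $\fS_{v'}$ respectively equal to $x_1^2x_2$, $x_1^2$, and $x_1x_2$. No leaf of $\fT_3(213,1)$ contributes. The tree $\fT_3(132,1)$ contributes the leaf $1342$, of weight $t+1$. In $\fT_3(123,3)$ the contributing leaves are the three copies of $13524$, reached along the paths
\begin{align*}
&123\xrightarrow{\ t+1\ }1243\xrightarrow{\ t+1\ }1342\xrightarrow{\ t+2\ }13524,\\
&123\xrightarrow{\ t+1\ }1243\xrightarrow{\ t+2\ }12534\xrightarrow{\ t+1\ }13524,\\
&123\xrightarrow{\ \ 1\ \ }132\xrightarrow{\ t+1\ }1342\xrightarrow{\ t+2\ }13524.
\end{align*}
All of these leaves have pairing $1$, so $\psi_\pi(\tau,t)=\tfrac16(t+1)(t+2)(2t+3)\tau^3+(t+1)\tau$. At $\tau=1$ and $t=0,1,2$ we recover the fully packed loop counts $2$, $7$, and $17$.
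\end{example}

We end with a statement about symmetric functions. For a partition $\nu$, let $c_{\pi\nu}(\tau)$ be the constant term in Theorem~\ref{thm3} with $\prod_i(1+\tau/u_i)^t$ replaced by $s_{\nu^T}(u_1^{-1},\dots,u_n^{-1})$. This is zero if $|\nu|>|\lambda(\pi)|$. Define $G_\pi=\sum_\nu c_{\pi\nu}(\tau)s_\nu$.

\begin{corollary}\label{schur-cor}
Each $c_{\pi\nu}(\tau)$ belongs to $\NN[\tau]$. If $t\in\NN$ then $\psi_\pi(\tau,t)$ is the value of $G_\pi$ at $t$ variables all equal to $\tau$.
\end{corollary}

\begin{proof}
The second assertion is the dual Cauchy identity. For the first, clearly $c_{\pi\nu}(\tau)\in\ZZ[\tau]$, and Lemma~\ref{adj-lem} gives
\[
c_{\pi\nu}(\tau)=\sum_{v,v'}\sum_{k\ge0}\frac{\tau^k}{k!}\bigl\langle\Theta_\pi\fS_{v'},\cM_0^k(s_{\nu^T}\fS_v)\bigr\rangle.
\]
The polynomial $s_{\nu^T}(y_1,\dots,y_n)$ is zero or a Schubert polynomial, and Schubert structure constants are nonnegative. So $s_{\nu^T}\fS_v$ is a sum of polynomials $\fS_w$ with $w\in W_n$. Now apply \eqref{tree-eq} and Lemma~\ref{leaf-lem}.
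\end{proof}

\appendix
\section{Index of symbols}

\begin{center}
\begin{tabular}{l|l r}
Symbol & Meaning & Reference\\ \hline
$\LP_n$ & Noncrossing fixed-point-free involutions of $[2n]$ & \S1\\
$(\pi)_t$ & The pattern $\pi$ inside $t$ nested arcs & \S1\\
$a_j,\ b_i$ & Left and right endpoints of $\pi$ & \S\ref{qkz-sect}\\
$d_i,\ d'_j,\ h_i,\ D(\pi)$ & Nesting data of $\pi$ & \S\ref{qkz-sect}\\
$\br xy,\ \delta$ & The quantities $qx-q^{-1}y$ and $q-q^{-1}$ & \S\ref{qkz-sect}\\
$\Psi_\pi,\ \psi_\pi$ & A qKZ component and its homogeneous limit & \S1, \S\ref{qkz-sect}\\
$\Theta_\pi,\ F_\pi$ & The operator and polynomial attached to $\pi$ & \eqref{F-eq}\\
$W_n$ & Permutations with no descent after $n$ & \S2.2\\
$\langle f,g\rangle$ & The constant term pairing & \eqref{pair-eq}\\
$\cM_t,\ \wt$ & The transition operator and its weights & \eqref{M-eq}, \eqref{wt-eq}\\
$\fT_n(v,k)$ & The transition tree & Def.~\ref{tree-def}\\
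$\Tr_n,\ H_\pi^s$ & An alternating functional and its argument & \eqref{Tr-eq}, \eqref{H-eq}
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{CS} L. Cantini and A. Sportiello, Proof of the Razumov--Stroganov conjecture, \emph{J. Combin. Theory Ser. A} 118 (2011).

\bibitem{CKLN} F. Caselli, C. Krattenthaler, B. Lass, and P. Nadeau, On the number of fully packed loop configurations with a fixed associated matching, \emph{Electron. J. Combin.} 11(2), R16.

\bibitem{DF} P. Di Francesco, Quantum Knizhnik--Zamolodchikov equation and totally symmetric self-complementary plane partitions, \emph{J. Stat. Mech.} (2006), P09008.

\bibitem{DZ1} P. Di Francesco and P. Zinn-Justin, Quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials, \emph{J. Phys. A} 38 (2005).

\bibitem{DZ2} P. Di Francesco and P. Zinn-Justin, Quantum Knizhnik--Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices, \emph{Theoret. and Math. Phys.} 154 (2008).

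\bibitem{FK} S. Fomin and A. N. Kirillov, Reduced words and plane partitions, \emph{J. Algebraic Combin.} 6 (1997).

\bibitem{FN} T. Fonseca and P. Nadeau, On some polynomials enumerating fully packed loop configurations, \emph{Adv. in Appl. Math.} 47 (2011).

\bibitem{FZ1} T. Fonseca and P. Zinn-Justin, On the doubly refined enumeration of alternating sign matrices and totally symmetric self-complementary plane partitions, \emph{Electron. J. Combin.} 15 (2008), R81.

\bibitem{FZ2} T. Fonseca and P. Zinn-Justin, On some ground state components of the $O(1)$ loop model, \emph{J. Stat. Mech.} (2009), P03025.

\bibitem{FL} A. M. Fu and A. Lascoux, Non-symmetric Cauchy kernels for the classical groups, \emph{J. Combin. Theory Ser. A} 116 (2009).

\bibitem{GG} C. Gaetz and Y. Gao, A combinatorial duality between the weak and strong Bruhat orders, \emph{J. Combin. Theory Ser. A} 171 (2020).

\bibitem{HMP} Z. Hamaker, E. Marberg, and B. Pawlowski, Fixed-point-free involutions and Schur $P$-positivity, \emph{J. Comb.} 11 (2020).

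\bibitem{HPSW} Z. Hamaker, O. Pechenik, D. E Speyer, and A. Weigandt, Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley, \emph{Algebr. Comb.} 3 (2020).

\bibitem{KP} M. Kasatani and V. Pasquier, On polynomials interpolating between the stationary state of a $O(n)$ model and a Q.H.E. ground state, \emph{Comm. Math. Phys.} 276 (2007).

\bibitem{KZ} A. Knutson and P. Zinn-Justin, Grassmann--Grassmann conormal varieties, integrability, and plane partitions, \emph{Ann. Inst. Fourier} 69 (2019).

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Schubert polynomials and the Littlewood--Richardson rule, \emph{Lett. Math. Phys.} 10 (1985).

\bibitem{LS2} A. Lascoux and M.-P. Sch\"utzenberger, Keys \& standard bases, in \emph{Invariant Theory and Tableaux}, Springer, 1990.

\bibitem{Mac1} I. G. Macdonald, \emph{Notes on Schubert Polynomials}, LaCIM, Montr\'eal, 1991.

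\bibitem{Mac2} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Pas} V. Pasquier, Quantum incompressibility and Razumov Stroganov type conjectures, \emph{Ann. Henri Poincar\'e} 7 (2006).

\bibitem{RS} V. Reiner and M. Shimozono, Key polynomials and a flagged Littlewood--Richardson rule, \emph{J. Combin. Theory Ser. A} 70 (1995).

\bibitem{Stem} J. R. Stembridge, A characterization of supersymmetric polynomials, \emph{J. Algebra} 95 (1985).

\bibitem{ZJ} P. Zinn-Justin, Six-vertex, loop and tiling models: integrability and combinatorics, habilitation thesis, arXiv:0901.0665.

\end{thebibliography}
\end{document}
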